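# Two-stage bootstrap percolation: a short proof of the phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** In two-stage bootstrap percolation on $\mathbb Z^2$, 1s grow on 0s while 2s grow on 1s, starting from small densities $p$ of 1s and $q$ of 2s. Fang, Gravner and Sivakoff located a phase transition at $q=p^{2+o(1)}$. Above it the 0s survive. Below it the 2s take over in the standard variant, and the 1s take over in the modified variant. We give a short proof of their full theorem, quoting only classical facts about percolation. The growth of 2s is started by a two-step change of the initial configuration, and it is blocked by a chain of rectangles that rest on one another. The blocking argument does not require $p$ to be small.

## 1. Introduction

### 1.1 Background and setup

In bootstrap percolation, a site becomes occupied once enough of its neighbors are. Fang, Gravner and Sivakoff [FGS] stacked two such processes on $\mathbb Z^2$. Their configuration $\xi_t\in\{0,1,2\}^{\mathbb Z^2}$ starts from independent states, with
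$$\mathbb P(\xi_0(x)=1)=p,\qquad \mathbb P(\xi_0(x)=2)=q,\qquad p,q>0,\quad p+q<1.$$
In the **standard variant**, all sites update simultaneously, and the only changes are these:

- **(D0)** a 0 with at least two nearest neighbors in state 1 becomes a 1;
- **(D1)** a 1 with at least two nearest neighbors in state 2 becomes a 2.

In the **modified variant**, (D0) requires one horizontal and one vertical neighbor in state 1. Everything below also holds, for both variants, if (D1) is modified in the same way.

If (D1) is dropped, the 2s are inert obstacles and one obtains polluted bootstrap percolation. Gravner and McDonald [GM] showed that its transition occurs at $q\asymp p^2$. Gravner, Holroyd, Lee and Sivakoff [GHLS] found a logarithmic correction for the modified rule. The two-stage model has the added difficulty that it is not monotone: the 2s obstruct the 1s on which they must later grow.

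### 1.2 Main results

The following theorems are those of [FGS], except that Theorem 1.3 is proved there for small $p$ only.

**Theorem 1.1.** *In both variants, if $p\to0$ and $q\ll p^2/\log^2(1/p)$, then $\mathbb P(\text{the origin is eventually nonzero})\to1$.*

**Theorem 1.2.** *In the standard variant, if $p\to0$ and $q\ll p^2/\log^2(1/p)$, then $\mathbb P(\text{the origin is eventually }2)\to1$.*

**Theorem 1.3.** *Fix $\delta>0$. In the modified variant, if $q\to0$ and $p+q\le1-\delta$, then $\mathbb P(\text{the origin is never }2)\to1$.*

**Theorem 1.4.** *Let $(p,q)\to(0,0)$. With probability tending to 1, the final state of the origin is*

- *in the standard variant: 2 if $q\ll p^2/\log^2(1/p)$, and 0 if $q\gg p^2$;*
- *in the modified variant: 1 if $q\ll p^2/\log^2(1/p)$, and 0 if $q\gg p^2/\log(1/p)$.*

In [FGS], the two claims for large $q$ are deduced from [GM] and [GHLS]. We prove them as well, by the construction used for Theorem 1.3.

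### 1.3 Organization and main ideas in the proofs

Sections 3 and 4 prove Theorems 1.1 and 1.2. We keep the plan of [FGS]: the 1s travel through $p$-boxes and clear whole $q$-boxes of 0s before the 2s have grown, and ergodicity then provides a source of 2s. Section 3 is close to their argument, and our frames are a relaxed form of theirs. Three steps are simpler.

- **Ignition.** We take an infinite cluster of cleared boxes, fill one box with 2s, and change the 0s around it to 1s. The 2s already present in the cluster carry the growth. No special pattern has to be designed and fitted to a cluster in a half-plane.
- **Elimination of 0s.** We inspect the extreme sites of a cluster of 0s that has stopped shrinking, instead of following the dynamics through a sequence of rectangles.
- **Percolation.** One path count with two step lengths replaces the big boxes and their systems of crossings.

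Section 5 proves Theorem 1.3. That 0s trapped between two 2s are permanent was observed in [FGS], where the origin is then enclosed in a shell as in [GHS, GS]. We observe that the pattern $2002$ seals the end of a vertical strip of width two. From such strips we build a set which contains the origin and which 2s cannot enter, whatever happens outside it. This removes the shell, the fortresses, the Poisson approximation, the second moment estimate and the control of growth inside the shell.

Our elongated cells, and the logarithm they gain, come from the "chimneys" of [GHLS]. Frozen sets made of paths that end on one another appear in jamming percolation [TBF].

## 2. Preliminaries

Distances and diameters refer to the sup norm unless stated otherwise. Paths are self-avoiding and take nearest-neighbor steps, while $*$-paths may also take diagonal steps. "With high probability" means with probability tending to 1.

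States never decrease, and $\xi_t(x)$ depends only on the initial states within distance $t$ of $x$. We also use the usual growth mechanism, valid for both rules. Suppose a segment of 1s and 2s contains a 2 and runs alongside a segment of 2s. Then it fills with 2s, in time at most its length. The same holds for 1s growing on 0s, as long as neither segment contains a 2.

A random subset of $\mathbb Z^2$ is **$K$-dependent** if its restrictions to sets at distance more than $K$ are independent. If it contains each vertex with probability at most $\alpha$, then by passing to a separated subset,
$$\mathbb P(\text{it contains }n\text{ given vertices})\le\alpha^{cn},\qquad c=(2K+1)^{-2}.\tag{2.1}$$

Apart from ergodicity of product measures, we quote two facts. In both, each vertex is either open or closed.

- **Duality** [Kes, Chapter 2]. A rectangle has an open left-right crossing if and only if it has no closed top-bottom $*$-crossing. A finite open cluster is surrounded by a closed $*$-circuit. If there is no infinite closed $*$-path, then every finite set is surrounded by an open circuit.
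- **Oriented percolation** [Dur, Section 10; LSS]. Suppose the closed set is $K$-dependent with $K$ fixed, and its density tends to 0. Then with high probability the origin starts an infinite open path with steps $e_1=(1,0)$ and $e_2=(0,1)$.

The first lemma is the rectangle-merging argument of Aizenman and Lebowitz [AL]. A **$j$-clump** is a set of $j$ initial 2s of diameter at most $4j$.

**Lemma 2.1.** *Let $k\ge3$. Suppose $\xi_t(x)=2$ and no $k$-clump lies within distance $t$ of $x$. Then there is an initial 2 within distance $2k$ of $x$. If also no 3-clump lies within distance $2k$ of $x$, then $x$ is an initial 2 or is adjacent to two initial 2s.*

*Proof.* We may erase the initial 2s at distance more than $t$ from $x$. Place each remaining one in its own group. As long as two groups have bounding rectangles at $\|\cdot\|_1$-distance at most 2, merge them. When this stops, no site outside the rectangles has two neighbors in their union. Hence 2s never appear outside the rectangles, and $x$ lies in the rectangle of some group $G$.

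By induction, a group of $n$ sites has a rectangle of $\|\cdot\|_1$-diameter at most $2n-2$. If $|G|\ge j\ge2$, the first group inside $G$ to reach $j$ sites had fewer than $2j$ sites, so $G$ contains a $j$-clump. Therefore $|G|<k$, and $G$ lies within distance $2k$ of $x$.

Under the second hypothesis, $|G|\le2$. The rectangle is then a segment of at most three sites or a $2\times2$ square, and each of its sites outside $G$ is adjacent to both sites of $G$. ∎

The second lemma is a Peierls argument with two kinds of defects, one of short range and the other very rare.

**Lemma 2.2.** *Let $(\mathcal A,\mathcal B)$ be a translation-invariant pair of random subsets of $\mathbb Z^2$, and call the vertices of $\mathcal A\cup\mathcal B$ closed. Suppose $\mathcal A$ is $K$-dependent with density $\alpha$, and $\mathcal B$ is $R$-dependent with density $\beta$, for integers $K,R\ge1$. If $K$ is fixed, $\alpha\to0$ and $R^4\beta\to0$, then with high probability the open cluster of the origin is infinite and meets every infinite path.*

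*Proof.* Put $\rho(u)=0$ if $u$ is open. Otherwise put $\rho(u)=1+\sup\|v-u\|$, over $v$ in the closed $*$-cluster of $u$. We show that $\mathbb E\rho(0)\to0$.

Given a closed $*$-path from $0$ to $v$, select vertices $u_1=0,u_2,\dots,u_n$ on it as follows. Set $d_i=R+1$ if $u_i\in\mathcal B$, and $d_i=1$ otherwise. Find the last vertex of the path at distance less than $d_i$ from $u_i$. Stop if it is $v$, and otherwise let $u_{i+1}$ be its successor. Then
$$\|u_{i+1}-u_i\|=d_i,\qquad \|u_j-u_i\|\ge d_i\ \ (j>i),\qquad 1+\|v\|\le\sum_i d_i\le\prod_i 2d_i.$$

Given the $d_i$, there are at most $\prod_i 8d_i$ such sequences. Each requires $a$ distinct vertices to lie in $\mathcal A$, and $b=n-a$ vertices at mutual distances more than $R$ to lie in $\mathcal B$. By (2.1), this has probability at most $\min(\alpha^{ca},\beta^b)\le\alpha^{ca/2}\beta^{b/2}$. Hence
$$\mathbb E\rho(0)\le\sum_{n\ge1}\Big(16\alpha^{c/2}+16(R+1)^2\beta^{1/2}\Big)^n\to0.$$

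If the origin is not in an infinite open cluster, duality gives $\rho(je_1)>j$ for some $j\ge0$. This has probability at most $\sum_{j\ge0}\mathbb P(\rho(0)>j)=\mathbb E\rho(0)$.

Once $\mathbb E\rho(0)<\infty$, almost surely every finite set is surrounded by an open circuit. Given an infinite path, take such a circuit around the origin and the first vertex of the path. It meets the path, and it belongs to the cluster of the origin if that cluster is infinite. ∎

## 3. Removing 0s when $q$ is small

In Sections 3 and 4, $p\to0$ and $q\ll p^2/\log^2(1/p)$, and $p$ is taken sufficiently small. Put
$$\ell=\big\lceil\max\{2p^{-1}\log(1/p),\ q^{-0.49}\}\big\rceil,\qquad k=30\ell,\qquad m=\ell^{2\ell},\qquad T=\ell^{3\ell}.$$
Then $\ell\to\infty$, and all that we use about $p$ and $q$ is
$$\ell e^{-p\ell}\to0,\qquad q\ell^2\to0,\qquad p\ge1/\ell,\qquad q\ge\ell^{-2.05}.\tag{3.1}$$

Tile the lattice with $\ell\times\ell$ squares, called **$p$-boxes**. A $p$-box is **crossable** if each of its rows and columns contains an initial 1, and there is no initial 2 within distance $2k$ of it. The non-crossable boxes form a 120-dependent set of density
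$$\alpha\le2\ell e^{-p\ell}+(121\ell)^2q\to0.\tag{3.2}$$

A **nucleus** is a crossable box whose main diagonal consists of initial 1s. A $p$-box $B$ is **safe** if:

- **(S1)** no $k$-clump lies within distance $2T$ of $B$;
- **(S2)** if $B$ belongs to a connected set of $m$ crossable boxes, then it belongs to one that contains a nucleus.

Safety depends only on the sites within distance $2T$ of $B$.

**Lemma 3.1.** *A $p$-box is unsafe with probability $O(T^{-8})$.*

*Proof.* A given square of side $5k$ contains $k$ initial 2s with probability at most
$$\binom{25k^2}{k}q^k\le(25ekq)^k\le\ell^{-k}=T^{-10}.$$
Only $O(T^2)$ such squares are relevant to (S1).

For (S2), condition on the set of initial 2s and on which boxes have a 1 in every row and column. This determines the crossable boxes and leaves different boxes independent. A diagonal of 1s provides a 1 in every row and column, so each crossable box is a nucleus with conditional probability at least $p^\ell\ge\ell^{-\ell}$. If $B$ lies in a connected set of $m$ crossable boxes, fix one such set. It has no nucleus with probability at most $\exp(-m\ell^{-\ell})=\exp(-T^{1/3})$. ∎

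Call $B$ **supplied** if it satisfies (S1) and belongs to a connected set of $m$ crossable boxes containing a nucleus. A safe box in an infinite connected set of crossable boxes is supplied. A supplied box remains supplied if some initial 0s are changed to 1s.

**Lemma 3.2.** *In both variants, a supplied box has no 0s from time $m\ell^2$ on.*

*Proof.* The $m$ boxes lie within distance $m\ell\le T$ of $B$. By (S1) and Lemma 2.1, they contain no 2 up to time $T$. The nucleus fills with 1s in $\ell$ steps, one diagonal after another. A crossable box next to a filled box fills in $\ell^2$ steps, one line after another. So all $m$ boxes are filled at time $m\ell^2\le T$. ∎

*Proof of Theorem 1.1.* Apply Lemma 2.2 with $R=T$, taking $\mathcal A$ to be the non-crossable boxes and $\mathcal B$ the unsafe ones. Its hypotheses hold by (3.2) and Lemma 3.1. With high probability the box of the origin is supplied, and Lemma 3.2 applies. ∎

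## 4. Takeover by 2s in the standard variant

### 4.1 Good $q$-boxes

Put $r=\lceil\ell^{0.1}\rceil$ and $L=r\ell^2$. Tile the lattice with $L\times L$ squares made of $p$-boxes, called **$q$-boxes**. For a $q$-box $Q$, let $Q^+$ be its union with the eight surrounding ones. Divide $Q^+$ into horizontal **strips** of thickness $r\ell$, and likewise into vertical strips.

A **frame** is a set of initial 2s of diameter at most $\Delta=5r\ell$ that is the union of three pairs with the following properties, possibly after exchanging the axes:

- the first two pairs are disjoint, and within each of them the horizontal coordinates differ by at most 4;
- within the third pair, which may overlap the others, the vertical coordinates differ by at most 4.

A $q$-box $Q$ is **good** if:

- **(G1)** each strip of $Q^+$ is crossed lengthwise by a path of crossable $p$-boxes;
- **(G2)** $Q^+$ contains no 3-clump and no frame;
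- **(G3)** each row and column of $Q$ contains an initial 2.

It is **safe** if all $p$-boxes in $Q^+$ are safe.

**Lemma 4.1.** *With high probability, the $q$-box $Q_0$ of the origin lies in an infinite connected set of good, safe $q$-boxes that meets every infinite path of $q$-boxes.*

*Proof.* If (G1) fails, duality gives a $*$-path of $r$ non-crossable boxes in $Q^+$. By (2.1) and (3.2), this has probability at most $(3r\ell)^2(8\alpha^c)^r\to0$.

The expected number of 3-clumps in $Q^+$ is $O(L^2q^3)\to0$. A frame has $v\le6$ sites. There are $O(L^2)$ positions for its first site. Of the other $2v-2$ coordinates, three have $O(1)$ possible values once the rest are chosen, and the rest have $O(\Delta)$ values each. Since $q\le\ell^{-2}$, the expected number of frames with $v$ sites is
$$O\big(L^2\Delta^{2v-5}q^v\big)=O\big(r^{2v-3}/\ell\big)=O(r^9/\ell)\to0.$$

Condition (G3) fails with probability at most $2Le^{-qL}\to0$, because $qL\ge\ell^{0.05}$.

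Thus the boxes that are not good form a 4-dependent set whose density tends to 0. The unsafe boxes form a $T$-dependent set of density $O(L^2T^{-8})=o(T^{-4})$. Apply Lemma 2.2. ∎

### 4.2 Clearing the $q$-boxes

**Proposition 4.2.** *In the standard variant, an infinite connected set $\mathcal C$ of good, safe $q$-boxes contains no 0 at time $T$. The conclusion persists if any set of initial 0s is changed to 1s.*

*Proof.* Call the union of all the crossings in (G1) the *net* of $Q$. It is connected, as horizontal crossings meet vertical ones. The nets of adjacent good boxes $Q_1,Q_2$ intersect, because $Q_1^+$ and $Q_2^+$ share a strip. So the nets of the boxes in $\mathcal C$ form an infinite connected set of safe crossable $p$-boxes, and all of these are supplied.

From now on we use only this fact, (S1) and (G2). All three survive changing 0s to 1s, so the second assertion follows with the first.

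Suppose $\xi_T(x)=0$ for some $x\in Q\in\mathcal C$. For $m\ell^2\le t\le T$, let $S_t$ be the connected component of $x$ among the 0s at time $t$. A path from $x$ to distance $2r\ell$ traverses the thickness of some strip of $Q^+$, and so meets the net. By Lemma 3.2, $S_t$ therefore lies within distance $2r\ell$ of $x$. These sets decrease, and $T-m\ell^2>(4r\ell+1)^2$, so $S_t=S_{t+1}=:S$ for some $t<T$.

Let $F$ be the set of 2s adjacent to $S$ at that time $t$. No site of $S$ has two neighbors in state 1, so
$$\text{each site of }S\text{ has at least three neighbors in }S\cup F.\tag{4.1}$$
All sites within distance $2k$ of $F$ lie in $Q^+$. By (S1), (G2) and Lemma 2.1,
$$\text{each site of }F\text{ is an initial 2 or is adjacent to two initial 2s.}\tag{4.2}$$

*Case 1: $S$ has diameter at most 4.* There is no 3-clump, so at most two initial 2s lie within distance 2 of $S$. By (4.2), $F$ is contained in a straight line or in a $2\times2$ square. By (4.1), each site of $S$ is the midpoint of two other sites of $S\cup F$. Hence all extreme points of the convex hull of $S\cup F$ belong to $F$, and $S\cup F$ lies in the same line or square. No site of such a set has three neighbors in it, contradicting (4.1).

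*Case 2: $S$ has diameter at least 5.* We may assume that the diameter is attained horizontally. Let $u$ and $v$ be the leftmost and rightmost sites of $S$ in its top row.

If $u=v$, then by (4.1) two of its west, north and east neighbors are in $F$. If $u\ne v$, then $F$ contains the west or north neighbor of $u$, and the east or north neighbor of $v$. Either way, two distinct sites of $F$ are adjacent to the top row of $S$. By (4.2), two initial 2s lie within distance 2 of the top row of $S$.

The same argument gives a pair of initial 2s for the leftmost column of $S$ and a pair for the rightmost column. These two pairs are disjoint, since the columns are at distance at least 5. The three pairs form a frame in $Q^+$, contradicting (G2). ∎

### 4.3 Ignition

*Proof of Theorem 1.2.* Let $E_0$ be the event in Lemma 4.1, and $\mathcal C$ the set it provides. Let $E$ be the event that some infinite path of $q$-boxes has all its sites eventually in state 2.

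By (G3) and line-by-line growth, if $\mathcal C$ has no 0s and one of its boxes is filled with 2s, then every box of $\mathcal C$ eventually fills with 2s. On $E_0\cap E$ the path meets $\mathcal C$, so by Proposition 4.2 the origin is eventually a 2. It remains to show that $\mathbb P(E)=1$. As $E$ is invariant under translations by $L\mathbb Z^2$, ergodicity reduces this to $\mathbb P(E)>0$.

Let $\Lambda$ be the set of sites within distance $T$ of $Q_0$. Given $\xi_0\in E_0$, make two changes:

1. Turn all 0s in $\Lambda$ into 1s, obtaining $\xi_0'$.
2. Then turn all sites of $Q_0$ into 2s, obtaining $\xi_0''$.

Take any site $x$ in a box of the original set $\mathcal C$. If $x\in\Lambda$, then already $\xi_0''(x)\ne0$. If $x\notin\Lambda$, the second change cannot reach $x$ by time $T$, so $\xi_T''(x)=\xi_T'(x)\ne0$ by Proposition 4.2.

Thus $\xi_T''$ has no 0s in $\mathcal C$, has $Q_0$ filled with 2s, and retains the 2s given by (G3). Every box of $\mathcal C$ then fills with 2s, so $\xi_0''\in E$. We changed only sites in the fixed finite set $\Lambda$, whence
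$$\mathbb P(E)\ge\min\{p,q,1-p-q\}^{|\Lambda|}\,\mathbb P(E_0)>0.\qquad∎$$

## 5. Blocking the 2s in the modified variant

### 5.1 Bars

A **horizontal bar** of width $w$ is a rectangle $[a,b]\times I$, where $I$ is an interval of $w$ integers. Its **ends** are $\{a-1\}\times I$ and $\{b+1\}\times I$, which lie just outside it. Vertical bars are defined symmetrically.

**Lemma 5.1.** *Let $\sigma\in\{1,2\}$, and consider a family of bars of width 2 that contain no initial $\sigma$. Suppose each site in their ends either lies in a bar of the family or is never in state $\sigma$. Then no site of the bars is ever in state $\sigma$. For $\sigma=1$ in the modified variant, the same holds with width 1.*

*Proof.* Use induction on time. A site of a bar of width 2 has three neighbors in that bar or its ends, hence at most one neighbor in state $\sigma$. With width 1 it has two opposite neighbors there, which suffices for the modified rule. ∎

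### 5.2 Solid cells

Assume the hypotheses of Theorem 1.3. A **slot** is a set $[4a,4a+3]\times\{b\}$ with $a,b\in\mathbb Z$. It is **marked** if it initially reads $2002$, which has probability
$$\pi=q^2(1-p-q)^2\gg q^2/\log(1/q).$$
The two middle sites of a marked slot form its **plug**. They stay 0 forever, since by induction neither ever has a horizontal neighbor in state 1.

Choose positive multiples $M,N$ of 4 such that
$$qN\to0,\qquad \pi MN\to\infty,\qquad N(1-q)^{14M}\to\infty.\tag{5.1}$$
For this, take $M\sim\frac1{30}q^{-1}\log(1/q)$, so that $(1-q)^{14M}\ge q^{1/2}$ for small $q$. Then take $N\sim\varepsilon/q$, with $\varepsilon\to0$ sufficiently slowly.

The **zone** of a marked slot consists of the sites in the columns of its plug within distance $5N$ of the plug. Define the **cell** in cell column $a$ and cell row $b$ by
$$C(a,b)=[aM,(a+1)M)\times[bN,(b+1)N).$$
A cell is **solid** if:

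- **(C1)** it contains a marked slot whose zone has no initial 2;
- **(C2)** some two consecutive rows of the cell, extended by $3M$ sites in both directions, have no initial 2.

**Lemma 5.2.** *A cell is solid with high probability.*

*Proof.* There are $N/2$ disjoint pairs of rows, and each satisfies (C2) independently with probability $(1-q)^{14M}$. There are $MN/4$ slots, each marked independently with probability $\pi$. By (5.1), with high probability (C2) holds and some slot is marked.

Order the slots of the cell, and condition on which is the first marked one. Slots remain independent, and every other slot is either unconditioned or conditioned on an event of probability $1-\pi\ge1/2$. So each of the $O(N)$ sites in the zone is an initial 2 with conditional probability at most $2q$. As $qN\to0$, (C1) holds with high probability. ∎

### 5.3 A chain of bars through the origin

*Proof of Theorem 1.3.* Call $(a,b)$ open if the cells $C(a,b+1)$, $C(a-1,b+2)$ and $C(a+1,b-2)$ are solid. These events have a bounded range of dependence. Apply Lemma 5.2 and oriented percolation, forwards and backwards, on the lattice generated by $(1,2)$ and $(2,2)$. With high probability there are open points $(a_i,2i)$, $i\in\mathbb Z$, with
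$$a_0=0,\qquad a_{i+1}-a_i\in\{1,2\}.$$

For each $i$, choose two rows as in (C2) from $C(a_i,2i+1)$, and call them *level $i$*. Choose plugs as in (C1) from $C(a_i-1,2i+2)$ and from $C(a_i+1,2i-2)$. Define three bars of width 2:

- $D_i$ runs down from just below the first plug to just above level $i-1$. It passes completely through cell rows $2i$ and $2i+1$.
- $U_i$ runs up from just above the second plug to just below level $i$. It passes completely through cell rows $2i-1$ and $2i$.
- $H_i$ is the part of level $i$ strictly between the columns of $D_i$ and those of $U_{i+1}$. It passes completely through cell columns $a_i,\dots,a_{i+1}$.

```
                           P
                           |
                           +-------+-----  H(1)
            P              |       |
            |          D(1)|       |U(1)
            +-------+------+-------+       H(0)
            |       |              |
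        D(0)|   o   |U(0)          P
    --------+-------+                      H(-1)
                    |
                    P
```
*Figure 5.1. A schematic view of the chain, with plugs P and the origin o.*

The vertical bars lie in the zones of their plugs, and $H_i$ lies in the extended rows from (C2). So no bar contains an initial 2.

The top end of $D_i$ and the bottom end of $U_i$ are plugs. Each remaining end lies in another bar:

| End | Location | Contained in |
|---|---|---|
| bottom of $D_i$ | level $i-1$, cell column $a_i-1$ | $H_{i-1}$ |
| top of $U_i$ | level $i$, cell column $a_i+1$ | $H_i$ |
| left of $H_i$ | columns of $D_i$, cell row $2i+1$ | $D_i$ |
| right of $H_i$ | columns of $U_{i+1}$, cell row $2i+1$ | $U_{i+1}$ |

Finally, add the part of $\{0,1\}\times\mathbb Z$ strictly between levels $-1$ and $0$. This vertical bar contains the origin, and its ends lie in $H_{-1}$ and $H_0$. It is a subset of $\{0,1\}\times[-N,2N)$, which contains an initial 2 with probability at most $6Nq\to0$. Lemma 5.1 with $\sigma=2$ completes the proof. ∎

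### 5.4 The same chain when $q$ is large

*Proof of Theorem 1.4.* The claims for small $q$ follow from Theorems 1.1–1.3. For large $q$, the origin starts as a 0 with high probability, so it suffices to show that it is never a 1.

We repeat Sections 5.2 and 5.3 with $\sigma=1$. A slot is now marked if its second site $z$ is an initial 2, so $\pi=q$ and $z$ is never a 1. Conditions (C1) and (C2) now forbid initial 1s, and (5.1) becomes
$$pN\to0,\qquad qMN\to\infty,\qquad N(1-p)^{14M}\to\infty.\tag{5.2}$$
The proof of Lemma 5.2 applies to any zone of $O(N)$ sites, with $2p$ as the bound for each site.

*Modified variant, $q\gg p^2/\log(1/p)$.* Choose $M$ and $N$ as before, with $p$ in place of $q$. Then (5.2) holds. Let the plug be $\{z\}$, keep one row of each level, and use only column 0 for the bar through the origin. Section 5.3 now produces bars of width 1, to which Lemma 5.1 applies.

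*Standard variant, $q\gg p^2$.* Take $M=N\sim(p^2q)^{-1/4}$, which satisfies (5.2). Let the zone be the cross
$$z+\big([-1,1]\times[-5N,5N]\ \cup\ [-5N,5N]\times[-1,1]\big).$$
Build the chain with width 2, using a plug $\{z,z+e_1\}$ for each $D_i$ and a plug $\{z-e_1,z\}$ for each $U_i$. The site of a plug other than $z$ is covered by one more horizontal bar.

- For $D_i$, use the rows of $z$ and $z-e_2$, strictly between the column of $z$ and $U_{i+1}$. The left end consists of $z$ and $z-e_2\in D_i$. The right end lies within cell rows $2i+1$ and $2i+2$, hence in $U_{i+1}$.
- For $U_i$, use the rows of $z$ and $z+e_2$, strictly between $D_{i-1}$ and the column of $z$. The right end consists of $z$ and $z+e_2\in U_i$. The left end lies within cell rows $2i-2$ and $2i-1$, hence in $D_{i-1}$.

These bars lie in the zones, so they contain no initial 1. Lemma 5.1 applies again. ∎

## 6. Discussion and open problems

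1. *Few 0s.* The proof of Theorem 1.3 uses only that $q\to0$ and $(1-p-q)^2\log(1/q)\to\infty$. How rare can the 0s be and still stop the 2s?

2. *Questions from [FGS].* We have not narrowed the gaps between the regimes of Theorem 1.4. Our ignition argument, like theirs, relies on ergodicity, and it does not decide whether the origin becomes a 2 by time $e^{C/q}$.

## References

[AL] M. Aizenman and J. L. Lebowitz, Metastability effects in bootstrap percolation, *J. Phys. A* 21 (1988), 3801–3813.

[Dur] R. Durrett, Oriented percolation in two dimensions, *Ann. Probab.* 12 (1984), 999–1040.

[FGS] Z. Fang, J. Gravner and D. Sivakoff, Two-stage bootstrap percolation, arXiv:2509.16541.

[GHLS] J. Gravner, A. Holroyd, S. Lee and D. Sivakoff, Polluted modified bootstrap percolation, arXiv:2503.15746.

[GHS] J. Gravner, A. E. Holroyd and D. Sivakoff, Polluted bootstrap percolation in three dimensions, *Ann. Appl. Probab.* 31 (2021), 218–246.

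[GM] J. Gravner and E. McDonald, Bootstrap percolation in a polluted environment, *J. Stat. Phys.* 87 (1997), 915–927.

[GS] J. Gravner and D. Sivakoff, Bootstrap percolation on the product of the two-dimensional lattice with a Hamming square, arXiv:1807.10323.

[Kes] H. Kesten, *Percolation Theory for Mathematicians*, Birkhäuser, 1982.

[LSS] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Domination by product measures, *Ann. Probab.* 25 (1997), 71–95.

[TBF] C. Toninelli, G. Biroli and D. S. Fisher, Jamming percolation and glass transitions in lattice models, arXiv:cond-mat/0509661.
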